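\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\def\eq#1{(\ref{#1})}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\tpsi}{\tilde\psi}
\newcommand{\vac}{|0\rangle}

\begin{document}
\title{Forbidden territories for arbitrary D-branes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small\noindent
Moduli stabilization by D-branes on toroidal orientifolds with parallel
O-planes is considered in three or more non-compact dimensions. The branes may
be any unitary superconformal boundary states. This includes non-Abelian
bundles, condensates of charged scalars, antibranes and non-BPS branes, exactly
in $\alpha'$. From worldsheet reflection positivity we derive an inequality
between the tension, the R-R charge and the internal stresses of such a state.
We use it to show that, with any constant NS-NS and R-R fluxes, the only
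critical points of the classical potential are Minkowski vacua in which all
branes are flat, unmagnetized and parallel to the O-planes. The branes therefore
fix no closed string modulus. This settles the O5, O7 and general non-Abelian
cases left open by Kumar, Mukhopadhyay and Ray, and removes their assumption of
supersymmetry. We also bound the slope of the potential, and extend the result
to type I on freely acting orbifolds.
\end{abstract}
\thispagestyle{empty}
\clearpage

\section{Introduction}

Three-form fluxes fix the complex structure and the dilaton of a type--IIB
orientifold, but leave K\"ahler moduli free \cite{gkp,kst}. Magnetic fluxes on
D-branes have been proposed as a remedy within perturbative string theory
\cite{am,bt,akm}. The difficulty is that magnetized branes carry R-R charges
which must be cancelled. On a torus, two ways round this have been suggested.
One is to use non-Abelian bundles \cite{kmr1}, and the other is to give
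expectation values to charged scalars \cite{akm2,akp}.

Kumar, Mukhopadhyay and Ray \cite{kmr2} showed that on $T^6/Z_2$, with O3 or O9
planes, supersymmetry and tadpole cancellation are incompatible for D9-branes
carrying semi-homogeneous bundles. They found a similar obstruction for
D7-branes. They left open the general case with O5 or O7 planes, and D9-branes
carrying other bundles. They also suggested shift orbifolds as a way out.
Related obstructions for flat supersymmetric branes appear in \cite{bgkl,dt},
and in \cite{gor}, where they are traced to volume minimization. There are also
many no-go theorems for de Sitter vacua based on the scaling of the potential
\cite{hktt,wz,vr,ab}. These treat the sources as unmagnetized branes, whose
energy is a power of the radii. For a general bound state at string-scale
curvature no formula for the energy is available.

In this paper we treat all branes at once, without using a world-volume action.
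Let $T$ be the total tension of the branes, and let $q$ be their R-R charge of
the type carried by the O-planes, in the same units. Let $TM_{ij}$ be their
coupling to the internal metric, normalized so that $M=1$ for flat branes
parallel to the O-planes. We show that for every unit vector $n$,
\begin{equation}\label{intro}
\frac{q^2}{T^2}\;\leq\;\frac{1+n\cdot Mn}{2}\;\leq\;1 .
\end{equation}
The outer inequality is the BPS bound. The inner one says that a brane which
nearly saturates the bound responds to the metric nearly as a flat brane does.
This is just enough to exclude every vacuum, supersymmetric or not, other than
the familiar no-scale vacua with flat parallel branes. The conclusion holds for
all O$p$-planes, in type IIA and IIB, in every dimension $D\geq3$.

Some ingredients are known. Completing the square in the fluxes is due to
\cite{gkp}, and to \cite{bla} for general $p$. It is combined with calibration
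bounds for Born--Infeld branes in \cite{lmmt}. Positivity of the Gram matrix of
incoming and outgoing chiral states has been used to bound reflection at
conformal interfaces \cite{mpr,fkot}. The relation between half-BPS branes on
$T^4$ and linear gluing conditions is discussed in \cite{sv}. To our knowledge,
the inner inequality in \eq{intro} and the resulting classification of vacua
are new.

Our statements are classical, and rest on the standard properties of unitary
boundary conformal field theory listed below. Without bulk fluxes they are exact
in $\alpha'$. Bulk fluxes are included in the usual way, at two-derivative
order and with smeared sources. In section~\ref{branes} we derive \eq{intro},
find when $T=|q|$, and dispose of the supersymmetric models. In
section~\ref{fluxes} we add closed string fluxes, classify the vacua and treat
orbifolds. Section~\ref{concl} contains our conclusions.

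\section{General branes}\label{branes}

\subsection{Consistency requirements}\label{req}

We consider an orientifold of type II string theory on
$\mathbf{R}^{1,D-1}\times T^{10-D}$, with $3\leq D\leq9$. The involution
reflects $9-p$ directions of the torus, which we call transverse. The
O$p$-planes are parallel and preserve the same sixteen supercharges. Their total
tension is $-T_O$, and planes of both signs are allowed. For $D=4$, the values
$p=9,3,7,5$ give the orientifolds $Z_2^A,Z_2^B,Z_2^C,Z_2^D$ of \cite{kmr2}. We
work on the covering torus and count all images.

The worldsheet theory contains the currents $J^i\propto\partial X^i$ and the
eight light-cone fermions $\psi^i$, taken in an orthonormal frame. Since
$D\geq3$, at least one of the eight directions is non-compact. Right-movers
carry a tilde, and we reverse their sign in the transverse directions. An
unmagnetized D$p$-brane parallel to the O-planes then has the gluing conditions
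\begin{equation}\label{glue}
J^i=\tilde J^i,\qquad \psi^i=\tpsi^i .
\end{equation}
We call it the \emph{reference brane}. With a common sum over left and right
spin structures, the fermions form the diagonal $so(8)_1$ model. A type II brane
is given, after the chiral GSO projection, by a boundary state of this model
tensored with the bosons \cite{gab}. We require the following.
\begin{enumerate}
\item[(i)] The boundary condition is conformal and has a finite, positive disc
amplitude. Its correlators obey the bulk operator product expansion (OPE).
\item[(ii)] Its correlators are reflection positive.
\item[(iii)] It preserves the $\mathcal N=1$ worldsheet supercurrent, and it is
Neumann in the non-compact directions.
\end{enumerate}
This is what is meant by a static, space-filling solution of the classical open
string equations. We assume neither space-time supersymmetry, nor stability, nor
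a geometric description. The direct sum of all branes in the model again
satisfies (i)--(iii), so we treat it as one boundary state $|B\rangle$.
Correlators are divided by its disc amplitude, to which the total string-frame
tension $T$ is proportional \cite{hkms}.

\subsection{Massless couplings}

Take the upper half-plane $y>0$ and quantize on the half-line $x=0$, with
Euclidean time $x=it$. Left-movers depend on $u=t+y$ and right-movers on
$v=t-y$. Acting on the vacuum $\vac$, they give states that are holomorphic for
$\operatorname{Im}u>0$ and $\operatorname{Im}v>0$ respectively. The boundary
preserves one $SL(2,\mathbf R)$, which acts on all $u$ and $v$ together.

Let $\mathbb S=\mathbf 8_s\oplus\mathbf 8_c$, and let $\gamma^i$ be the real
symmetric gamma matrices acting on it. For $s\in\mathbb S$, denote the spin
fields by $S_s$ and $\tilde S_s$. Like the fermions, they have weight $1/2$.

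The fermions and spin fields are not local in the diagonal model. Each is the
end point of a topological line of its $Z_2\times Z_2$ symmetry. Left- and
right-moving fields of the same type end the same line, since their product is
local. We join these lines in the bulk, so the boundary need not respect the
symmetry. A line crossing $x=0$ defines a twisted sector on the half-line.

Requirement (ii) makes the inner product non-negative in these sectors too. To
see this, take a combination of insertions in $x<0$ with a definite
$Z_2\times Z_2$ charge, and add one chiral field $\chi(w)$ of the same charge.
The lines can now be joined within $x<0$. The result is a limit of combinations
of local fields, and so has non-negative norm. Let $w$ approach the axis $x=0$.
The leading term in the OPE of $\chi$ with its reflection is a positive multiple
of the line crossing the axis. Dividing by this factor leaves the norm of the
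original combination. We write $\mathcal H$ for the sum of the two Hilbert
spaces twisted by the spinor lines.

The phases of the right-moving fields are conventional. We fix them by demanding
that $\tpsi^i(v)=\psi^i(v)$ and $\tilde S_s(v)=S_s(v)$ on the reference brane.
The bulk OPE does not depend on the brane, so this fixes them in general.
Conformal invariance gives, in orthonormal bases,
\begin{gather}
\langle\psi^i(u')\psi^j(u)\rangle=\frac{\delta_{ij}}{i(u'-u)},\qquad
\langle S_s(u')S_{s'}(u)\rangle=\frac{\delta_{ss'}}{i(u'-u)},\label{same}\\
\langle\tpsi^i(v)\psi^j(u)\rangle=\frac{M_{ij}}{i(v-u)},\qquad
\langle\tilde S_s(v)S_{s'}(u)\rangle=\frac{Q_{ss'}}{i(v-u)}.\label{mixed}
\end{gather}
The coefficients in \eq{same}, and in their right-moving counterparts, are fixed
by the OPE. The real matrices $M$ and $Q$ depend on the brane. They are the disc
one-point functions of the massless NS-NS and R-R vertex operators at zero
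momentum. Thus $TM$ is the source for the metric and the $B$-field, and $TQ$ is
the R-R charge. The reference brane has $M=1$ and $Q=1$. Set
\begin{equation}
\mu=\tfrac1{16}\tr Q,\qquad q=T\mu .
\end{equation}
The matrix $Q$ consists of two $8\times8$ blocks, of which the GSO projection
keeps one. We show below that the two have equal traces. Hence $q$ is the
component of the R-R charge along that of the reference brane, normalized so
that the latter has $q=T$.

Finally, define two linear maps from $\mathbb S$ to $\mathcal H$,
\begin{equation}
A\,s=S_s(i/2)\vac,\qquad \tilde A\,s=\tilde S_s(i/2)\vac .
\end{equation}
By \eq{same} and \eq{mixed},
\begin{equation}\label{gram}
A^\dagger A=\tilde A^\dagger\tilde A=1,\qquad \tilde A^\dagger A=Q .
\end{equation}

\subsection{The constraints}

We need the matrix elements of the right-moving fermion in these states. For
real $v$, they are
\begin{equation}\label{three}
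\tilde A^\dagger\tpsi^i(v)\tilde A=\frac{f(v)}{\sqrt2}\,\gamma^i,\qquad
A^\dagger\tpsi^i(v)A=\frac{f(v)}{\sqrt2}\sum_jM_{ij}\gamma^j,
\end{equation}
where $f(v)=(v^2+\frac14)^{-1/2}$.

To derive this, note that each is a three-point function of fields of weight
$1/2$, and each field depends on a single coordinate. The $SL(2,\mathbf R)$ Ward
identities fix such a function up to a constant. With the spin fields at
$\pm i/2$, it is a multiple of
$[(\frac12-iv)(\frac12+iv)]^{-1/2}=f(v)$.

The constant is found by bringing the two spin fields together in the bulk. If
they belong to the same half of $\mathbb S$, the correlator vanishes by the
$Z_2\times Z_2$ selection rule. Otherwise the leading term of their OPE is a
single fermion, with a coefficient independent of the brane. In the first matrix
element this fermion is right-moving, so the constant does not depend on the
brane. In the second it is left-moving. The constant is then
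$\sum_jM_{ij}\kappa^j$, with matrices $\kappa^j$ that do not depend on the
brane.

It remains to evaluate both on the reference brane. There they are expectation
values of a free chiral fermion in the Ramond ground states. In the coordinate
$\vartheta=2\arctan2v$, for which $d\vartheta/dv=f^2$, only the zero mode
$\gamma^i/\sqrt2$ contributes. So $\kappa^j=\gamma^j/\sqrt2$, and \eq{three}
follows.

Next, the bulk OPE gives
\begin{equation}\label{car}
\{\tpsi^i(v),\tpsi^j(v')\}=2\pi\,\delta_{ij}\,\delta(v-v')
\end{equation}
on a slice of constant $t$. Any bounded range of $v$ lies on such a slice, so
\eq{car} holds for all $v,v'$, whatever the boundary condition. The smeared
fermion is therefore a bounded operator, defined by continuity for every
square-integrable test function. For a unit vector $n$, put
\begin{equation}
\Gamma(n)=\frac1{\sqrt2\,\pi}\int dv\,f(v)\;n\cdot\tpsi(v),\qquad
\gamma(n)=n\cdot\gamma .
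\end{equation}
Since $\int f^2dv=2\pi$, the operator $\Gamma(n)$ on $\mathcal H$ is
self-adjoint and $\Gamma(n)^2=1$. We do not assume that it commutes with any
Hamiltonian. Integrating \eq{three} gives
\begin{equation}\label{gam}
\tilde A^\dagger\Gamma(n)\tilde A=\gamma(n),\qquad
A^\dagger\Gamma(n)A=\sum_{i,j}n_iM_{ij}\gamma^j .
\end{equation}

Now give the space of linear maps $\xi:\mathbb S\to\mathcal H$ the inner product
$(\xi,\xi')=\frac1{16}\tr\xi^\dagger\xi'$. On this space,
\[
\Sigma\,\xi=\Gamma(n)\,\xi\,\gamma(n)
\]
is self-adjoint and squares to one, so $P=(1+\Sigma)/2$ is an orthogonal
projection. By \eq{gram} and \eq{gam}, $A$ and $\tilde A$ are unit vectors with
\begin{equation}
(\tilde A,A)=\mu,\qquad(\tilde A,\Sigma\tilde A)=1,\qquad
(A,\Sigma A)=n\cdot Mn .
\end{equation}
The second relation implies $P\tilde A=\tilde A$. Hence $\mu=(\tilde A,PA)$, and
the Schwarz inequality gives $\mu^2\leq\|PA\|^2\leq1$. Since
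$\|PA\|^2=(1+n\cdot Mn)/2$, we have our first result.

\medskip\noindent
\emph{Every boundary state satisfying (i)--(iii) obeys, for every unit vector
$n$,}
\begin{equation}\label{main}
\mu^2\;\leq\;\frac{1+n\cdot Mn}{2}\;\leq\;1 .
\end{equation}

The bound is sharp. A flat brane tilted by an angle $\theta$ in one plane has
$\mu=\cos\theta$, and $n\cdot Mn=\cos2\theta$ for $n$ in that plane.

We can now check the claim about the two blocks of $Q$. For a non-compact
direction $n$, (iii) gives $n\cdot Mn=1$, so $\Sigma A=A$. Then
$\Gamma(n)A=A\gamma(n)$ and $\Gamma(n)\tilde A=\tilde A\gamma(n)$, whence
$Q\gamma(n)=\gamma(n)Q$. As $\gamma(n)$ exchanges the two halves of $\mathbb S$,
the blocks have the same trace.

\subsection{Analysis of constraints}\label{rigid}

\subsubsection*{Saturation of the BPS bound}

By \eq{main}, $T\geq|q|$. Suppose that $\mu=\pm1$. Then $A=\pm\tilde A$, so
$Q=\pm1$. Moreover $n\cdot Mn=1$ for all $n$, so
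\begin{equation}\label{null}
\big\|\,n\cdot\big(\psi(i/2)-\tpsi(i/2)\big)\vac\big\|^2=2-2\,n\cdot Mn=0 .
\end{equation}

The same holds for the currents. In the closed string channel, (iii) reads
$(G_{-1/2}-i\tilde G_{1/2})|B\rangle=0$. Its overlap with
$\langle0|\alpha^j_1\tpsi^i_{1/2}$ shows that
$\langle0|\alpha^j_1\tilde\alpha^i_1|B\rangle$ is a fixed multiple of
$\langle0|\psi^j_{1/2}\tpsi^i_{1/2}|B\rangle$. Comparing with the reference
brane, the normalized two-point function of $\tilde J^i$ and $J^j$ has the same
coefficient $M_{ij}$. So \eq{null} is true with $J$ in place of $\psi$.

The point $u=v=i/2$ is the boundary point $x=-1/2$ of the Euclidean half-plane.
By the Schwarz inequality, $\psi-\tpsi$ and $J-\tilde J$ inserted there have
vanishing correlators with everything in $x>0$. An $SL(2,\mathbf R)$
transformation takes any boundary point to this position while taking all other
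insertions into $x>0$. Thus \eq{glue} holds in all correlators. The branes with
these gluing conditions are the ordinary D$p$-branes and antibranes, labelled by
positions and Wilson lines \cite{rs}. The sign of $Q$ fixes their orientation.
This is our second result.

\medskip\noindent
\emph{If $T=q$, all the branes are unmagnetized flat D$p$-branes parallel to the
O-planes. If $T=-q$, they are all the corresponding antibranes.}

\subsubsection*{Supersymmetric models}

Consider the setting of \cite{kmr2}, now with any of the four orientifolds and
any mixture of bundles and bound states. Supersymmetry requires the tension of
each stack to be the modulus of its central charge $\mathcal Z_k$, and all the
$\mathcal Z_k$ to have the same phase. So $T=|\sum_k\mathcal Z_k|$.

The tadpole conditions require the total charge to be a multiple of that of the
reference brane. The multiple may be shifted by three-form flux in the O3 case,
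and its value does not matter. The central charge is linear in the R-R charge,
and for the reference brane its modulus is the tension. Therefore $T=|q|$, and
all the branes are flat, parallel and unmagnetized. Such branes exist for all
values of the closed string moduli, and fix none of them.

\section{Closed string fluxes}\label{fluxes}

We now drop supersymmetry and allow all constant internal fluxes $H$ and $F_m$
that survive the orientifold projection. A space-time filling R-R flux is
represented by its internal dual. A space-time filling $H$, which could occur
for $D=3$, is projected out.

\subsection{The constraints}

Let $\phi$ be the ten-dimensional dilaton, $G$ the string-frame metric on the
torus and $\Vol$ its volume. The projection makes $G$ block diagonal,
$G=G_\parallel\oplus G_\perp$. In units $2\kappa_{10}^2=1$, and up to a positive
constant, the Einstein-frame potential is
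\begin{equation}\label{pot}
V=W\Big[\frac{\Vol}2\Big(e^{-2\phi}|H|^2+\sum_m|F_m|^2\Big)+T-T_O\Big],\qquad
W=\Big(\frac{e^{2\phi}}{\Vol}\Big)^{\frac D{D-2}} .
\end{equation}
A maximally symmetric solution with constant moduli is a critical point of $V$.
The branes solve the open string equations at the point under consideration. The
first derivatives of $T$ are therefore given by disc one-point functions, and we
need not know how the branes deform nearby.

Only one R-R tadpole condition is needed. Let $H_\perp$ and $F_\perp$ be the
purely transverse parts of $H$ and $F_{6-p}$. Both are absent for $p>6$. The
transverse component of the integrated Bianchi identity for $F_{8-p}$ is
\begin{equation}\label{tad}
T_O-q=\Vol\;e^{-\phi}\,\langle H_\perp,*F_\perp\rangle ,
\end{equation}
where $*$ is the transverse Hodge star, with a $p$-dependent sign absorbed in
it. Let $H'$ and $F'$ denote all the other flux components. Substituting
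\eq{tad} in \eq{pot} gives
\begin{equation}\label{squares}
V=W\,(U+T-q),\qquad
U=\frac{\Vol}2\Big(|e^{-\phi}H_\perp-*F_\perp|^2+e^{-2\phi}|H'|^2+|F'|^2\Big).
\end{equation}
By \eq{main}, $V\geq0$, so there are no anti-de Sitter vacua.

To study the critical points, consider the deformation
\begin{equation}\label{flow}
G_\perp\to e^{2\lambda}G_\perp,\qquad\phi\to\phi+(3-p)\lambda ,
\end{equation}
with all other fields fixed. Write $\delta=d/d\lambda$ at $\lambda=0$, and set
\begin{equation}
a=\frac{2(p+3)}{D-2}.
\end{equation}
Then $\delta\ln\Vol=9-p$ and $\delta\ln W=-(p+3+a)$.

The two forms $e^{-\phi}H_\perp$ and $*F_\perp$ both scale as
$e^{(p-3)\lambda}$. Hence every term of $WU$ scales as some $e^{-\rho\lambda}$,
with
\begin{equation}\label{rates}
\rho=\begin{cases}
a+6&\text{for the first square in \eq{squares},}\\
a+2j&\text{for a component of $H'$ with $j$ transverse legs,}\\
a+2(p-3)+2j&\text{for a component of $F'$ with $j$ transverse legs.}
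\end{cases}
\end{equation}

For the sources, $T_O$ and both sides of \eq{tad} scale as $e^{-\phi}$, so
$\delta q=(p-3)q$. The variation of the tension is
\begin{equation}\label{dT}
\delta T=(p-3)\,T+T\sum_{i\ \mathrm{transverse}}\frac{1-M_{ii}}2 .
\end{equation}
The first term is the dilaton tadpole. The tadpole of $G_\perp$ is a linear
combination of $T$ and $T\sum_iM_{ii}$, with coefficients independent of the
brane. Two cases fix these coefficients. The tension of the reference brane does
not depend on $G_\perp$. A brane extended along one more direction has
$M_{ii}=-1$ in that direction, and its tension gains a factor $e^\lambda$.

\subsection{Analysis of constraints}

There are $9-p$ terms in the sum in \eq{dT}, and by \eq{main} each is at most
$1-\mu^2$. Using
\[
T(1-\mu^2)=2(T-q)-\frac{(T-q)^2}T ,
\]
we obtain
\begin{align}
-\delta\big[W(T-q)\big]
&=W\Big[(a+6)(T-q)-T\sum_{i\ \mathrm{transverse}}\frac{1-M_{ii}}2\Big]
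\label{exact}\\
&\geq W\Big[(a+2p-12)(T-q)+(9-p)\frac{(T-q)^2}T\Big].\nonumber
\end{align}
Together with \eq{rates}, this gives
\begin{equation}\label{slope}
-\delta V\;\geq\;W\Big[\,r_F\,U+r_B\,(T-q)+(9-p)\frac{(T-q)^2}T\,\Big],
\end{equation}
where
\begin{equation}\label{rb}
r_F=a-2\max(3-p,0),\qquad
r_B=a+2p-12=\frac{2\big[(D-4)^2+k(D-1)\big]}{D-2}.
\end{equation}
Here $k=p+1-D\geq0$ is the number of internal directions along the O-planes. If
there are no branes, the last two terms in \eq{slope} are absent.

The constant $r_F$ is always positive. Indeed, $p<3$ occurs only for $p=2$ and
$D=3$, where $r_F=8$. By \eq{rb}, $r_B$ is positive except for O3-planes in four
dimensions, where it vanishes. In that case the last term in \eq{slope} has the
coefficient $6$. So in every case $\delta V<0$ unless $U=0$ and $T=q$. With
section~\ref{rigid}, this proves the main result.

\medskip\noindent
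\emph{For any branes satisfying (i)--(iii) and any constant fluxes satisfying
\eq{tad}, every critical point of \eq{pot} has $V=0$. At such a point all the
branes are unmagnetized flat D$p$-branes parallel to the O-planes, and the
fluxes obey}
\begin{equation}\label{bps}
e^{-\phi}H_\perp=*F_\perp,\qquad H'=F'=0 .
\end{equation}

Conversely, such configurations are minima, since $V\geq0$. They are the
no-scale vacua of \cite{gkp,kst,bla} and their toroidal reductions. For these
branes $T=q$ throughout the moduli space, so the branes fix no closed string
modulus. The conditions \eq{bps} are preserved by \eq{flow} and do not involve
$G_\parallel$. At least $1+k(k+1)/2$ moduli therefore remain flat.

We can also bound the slope away from these vacua. In reduced Planck units the
relevant kinetic terms are
\[
-\frac12\Big[\frac4{D-2}(\partial\phi_D)^2
+\frac14\tr(G^{-1}\partial G)^2\Big],\qquad
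\phi_D=\phi-\tfrac12\ln\Vol .
\]
Since $\delta\phi_D=-(p+3)/2$, the vector $\delta$ has squared length
$(p+3)^2/(D-2)+9-p$. Also $\min(r_F,r_B)=a-2\max(6-p,0)$. Hence
\begin{equation}\label{c}
|\nabla V|\geq c\,V,\qquad
c=\frac{a-2\max(6-p,0)}{\sqrt{(p+3)^2/(D-2)+9-p}} .
\end{equation}
Let us spell this out for the four orientifolds of $T^6$ in \cite{kmr2}.

\subsubsection*{O9, O7 and O5-planes}

For $D=4$, equation \eq{c} gives
\begin{equation}
c_{\,\mathrm O9}=\sqrt2,\qquad c_{\,\mathrm O7}=\frac5{\sqrt{13}},\qquad
c_{\,\mathrm O5}=1 .
\end{equation}
These constants do not depend on the branes or the fluxes. We do not claim that
they are optimal.

\subsubsection*{O3-plane}

This is the one borderline case. By \eq{exact}, we need
$\sum_i(1-M_{ii})/2<12(1-\mu)$. For $\mu$ close to $1$, this does not follow
from the separate bounds $|\mu|\leq1$ and $|M_{ii}|\leq1$. The joint bound
\eq{main} gives $6(1-\mu^2)$, which is just sufficient.

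The only fluxes allowed are $H$ and $F_3$, and both are purely transverse, so we
may replace $r_F$ by $12$. As $6(1-\mu)\leq12$, equation \eq{slope} gives
$-\delta V\geq6(1-\mu)V$. The vector $\delta$ has length $\sqrt{24}$, so
\begin{equation}\label{o3}
|\nabla V|\geq\sqrt{\tfrac32}\,\Big(1-\frac qT\Big)V .
\end{equation}

The factor $1-q/T$ can be removed if every brane is flat with constant
curvature, as for the semi-homogeneous bundles of \cite{kmr2}. For each such
brane the internal block of $M$ is orthogonal. If it is a rotation, with angles
$2\theta_1,2\theta_2,2\theta_3$, then $Q$ is its lift to spinors and
$|\mu|=|\cos\theta_1\cos\theta_2\cos\theta_3|$. By the inequality of arithmetic
and geometric means,
\[
\sum_i\frac{1-M_{ii}}2=6-2\sum_{b=1}^3\cos^2\theta_b
\leq6-6|\mu|^{2/3}\leq6(1-\mu).
\]
If the determinant is $-1$, then $Q=0$ and the same bound is immediate.
Multiply by the tension, sum over the branes and use \eq{exact}. This gives
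$-\delta V\geq6V$, and so $|\nabla V|\geq\sqrt{3/2}\,V$.

\subsection{Orbifolds}

Divide further by a finite group $K$ of isometries of the torus, which may
include shifts. Suppose that $K$ preserves the splitting into parallel and
transverse directions, and that the O-planes on the covering torus are still as
in section~\ref{req}. We work at the orbifold point, with untwisted fluxes only.

A brane of the orbifold, fractional or not, lifts to a $K$-invariant brane on
the covering torus. The boundary state of the lift is the untwisted part of the
original one, up to a common normalization. Thus \eq{pot}, \eq{tad} and
\eq{main} continue to hold. The deformation \eq{flow} is $K$-invariant, so it is
a direction in the moduli space of the orbifold. Our conclusion is therefore
unchanged. In any vacuum the branes lift to flat, parallel, unmagnetized branes,
and they fix no untwisted modulus.

This applies to type I whenever $K$ acts freely or has odd order. A further
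O-plane would need an element of order two with fixed points, and there is none.
Shift orbifolds were suggested in \cite{kmr2} because they can remove the twisted
moduli. In type I, the free action that removes these moduli also removes the
additional O-planes that magnetized branes need.

\section{Conclusions}\label{concl}

On a toroidal orientifold with parallel O-planes, D-branes cannot stabilize any
closed string modulus at the classical level. Nor can they produce a de Sitter
or anti-de Sitter solution, stable or not, in combination with constant fluxes.
This covers all four orientifolds of \cite{kmr2}, with or without supersymmetry.

It also closes the two routes that had remained open. No choice of non-Abelian
bundles completes the proposal of \cite{kmr1}. The models of \cite{akm2,akp}
solve the D-term equations with small charged expectation values, but they cannot
be completed to classical vacua in which the branes fix a modulus. Any exact open
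string solution with those charges either consists of flat parallel branes or
leaves a closed string tadpole.

We have not treated string loops, non-perturbative effects, geometric fluxes or
corrections to the smeared two-derivative flux potential. The argument does not
apply when the O-planes are not parallel, as on the standard
$T^6/(Z_2\times Z_2)$, where supersymmetric magnetized models do exist
\cite{dt}. The inequality \eq{main} still holds there, on the covering torus, for
each O-plane separately. Finally, we have not shown that the factor $1-q/T$ in
\eq{o3} can be removed for all boundary states. This affects the slope near the
BPS bound, but not the classification of vacua.

\end{document}
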